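\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{parskip}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{geometry}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\newcommand{\EP}{\mathcal{E}_{P}}
\newcommand{\EQ}{\mathcal{E}_{P}'}
\newcommand{\EA}{\mathcal{E}_{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\bm{1}}
\newcommand{\geK}{\geq_{\mathrm{K}}}
\newcommand{\geC}{\geq_{\mathrm{Cone}}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rowmin}{rowmin}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\val}{val}

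\begin{document}
\title{The Indirect Cost Order on Finite Experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal rewards an expert for acquiring information, using non-negative payments and a noisy experiment about the state. \citet{xia2025a} asks when one experiment is always cheaper to contract on than another, and gives the answer for two states and two realizations. I characterize this order for all finite experiments. Dominance holds if and only if every undominated menu of payoffs available under the second experiment is available under the first after a common non-negative deduction. With $N$ states it is enough to check menus of $N$ reports, and this number is sharp. With up to three states, the order reduces to an explicit finite list of likelihood ratio tests. With four or more, no finite list of test menus works in general. When the number of states is unrestricted, deciding the order is complete for the universal theory of the reals.
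\end{abstract}

\newpage

\section{Introduction}

Which performance measure should a principal write a contract on? The question has well-known answers when the agent is hired to produce, beginning with the informativeness principle of \citet{holmstrom1979}. Much less is known when he is hired to learn. Think of a bank that pays an analyst to assess a borrower. The borrower's soundness will not be known for years, so the analyst's bonus has to rest on a proxy, such as an outside audit or next quarter's repayment record. The bank would like to know whether one proxy is better than the other, whatever it asks of the analyst and however hard he finds the work.

\citet{xia2025a} formalizes this question. One contractible experiment dominates another in his \emph{indirect cost order} if it can induce any learning at a weakly lower expected payment, for every prior and every smooth information cost. He shows that inclusion of conic spans is sufficient but not necessary (his Proposition 3). He characterizes the order when there are two states and both experiments have two realizations (his Proposition 4). To my knowledge, no characterization has been given for three or more states.

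This paper characterizes the order for all finite experiments, and determines when the characterization can be reduced to finitely many tests.

Theorem \ref{thm:general} gives the general characterization. A contract offers the agent a menu of state dependent utilities, one for each report. Subtracting the same vector from every item leaves his incentives intact. The theorem says that one experiment dominates another if and only if it can reproduce each undominated menu of the other after subtracting a non-negative vector. The condition involves neither the prior nor the cost function, and it needs no rank or support assumption. With $N$ states, only menus with at most $N$ items have to be checked. Proposition \ref{prop:reports} shows that $N-1$ items are not enough. The order also stays the same if one allows every Blackwell monotone cost, smooth or not.

Theorem \ref{thm:three} makes the condition explicit for up to three states and any number of realizations. There is one test menu for each state and one for each realization of the dominated experiment. The menus are built from likelihood ratios, and each test is a linear feasibility problem. With two states, the tests reduce to Xia's differences in likelihood ratios.

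One would like such a list of tests for any number of states. I show that there is none. Theorem \ref{thm:four} exhibits a four-state experiment for which every finite list of test menus is passed by some experiment that does not dominate it. Theorem \ref{thm:hard} rules out other simple criteria as well. It encodes an arbitrary polynomial inequality of fixed degree as a comparison of two experiments, so deciding the order is complete for the universal theory of the reals. In particular, unless $\mathrm{NP}=\mathrm{coNP}$, dominance has no short and easily verified certificate of the kind that a garbling matrix provides for the Blackwell order.

The paper proceeds as follows. Section \ref{sec:lit} discusses earlier work, and Section \ref{sec:example} presents a three-state example. Section \ref{sec:model} sets up the model. Section \ref{sec:char} contains the characterizations, and Section \ref{sec:limits} shows their limits. Section \ref{sec:conclusion} concludes. All proofs are in Appendix \ref{app}.

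\subsection{Related Literature}\label{sec:lit}

The closest paper is \citet{xia2025a}, from which I take the model and the order. Three of his ideas are used below. The first is that incentives depend only on differences in state dependent utilities across reports. The second is that the menus arising from convex costs are those satisfying a no dominance condition (his Lemma 3). The third is that reports can be discarded when looking for a violation of the order (his Lemma 4, for experiments with full row rank). I prove the versions I need, so that ties, zero probabilities and deficient ranks are all covered.

Contracts for flexible information acquisition with a contractible state are studied by \citet{whitmeyer2022} and \citet{sharma2024}. \citet{papireddygari2022} minimize expected payments under limited liability using scoring rules. The link between menus and convex functions that underlies this literature goes back to \citet{mccarthy1956} and \citet{savage1971}. These papers hold the contractible information fixed, whereas I compare it.

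The paper also contributes to the comparison of experiments initiated by \citet{blackwell1953}. \citet{kim1995}, \citet{chen2025} and \citet{xia2025b} compare performance measures in production problems. In \citet{xia2025b}, the conic span order characterizes cost comparisons under risk neutrality and limited liability. That order appears earlier, in terms of posteriors, in \citet{chatzikokolakis2020}. \citet{azrieli2023} compare experiments by the beliefs they can elicit, and also obtain a non-negative matrix factorization when payments must be non-negative. For finite experiments, the Blackwell, conic span and elicitation orders can each be decided by a linear program. Theorem \ref{thm:hard} separates the indirect cost order from them. Its proof builds on the hardness of polynomial non-negativity, due to \citet{murty1987} and, in the form I use, \citet{blaser2025}.

\subsection{An Example}\label{sec:example}

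The following example shows how the characterization works, and why two-report contracts no longer tell the whole story once there are three states.

\begin{example}\label{ex:three}
Rows are states and columns are realizations. For $0<s<1/2$, let
\[
\mathcal{E}_{s}=\begin{bmatrix}1-2s&s&s\\0&1&0\\0&0&1\end{bmatrix},\qquad
\mathcal{E}'=\frac15\begin{bmatrix}1&2&2\\2&1&2\\2&2&1\end{bmatrix}.
\]
Experiment $\mathcal{E}_s$ is an audit that always identifies states $\omega_2$ and $\omega_3$, but raises false alarms in state $\omega_1$. Experiment $\mathcal{E}'$ is noisy in every state.
\end{example}

Non-negative payments under $\mathcal{E}_s$ generate the state dependent utilities $u\geq0$ with $u^1\geq s(u^2+u^3)$. These include all the utilities generated by $\mathcal{E}'$ if and only if $s\leq1/4$. This is as far as the conic span order goes.

Now consider a contract under $\mathcal{E}'$ with three reports. Report $k$ is paid only after the $k$-th realization, and the three bonuses are $10$, $5$ and $5$. The resulting menu is
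\[
u_1=(2,4,4),\qquad u_2=(2,1,2),\qquad u_3=(2,2,1).
\]
Each report is optimal for an agent who is sure of $\omega_1$.\footnote{This is a borderline menu. It is a limit of menus in which each report is strictly optimal at some interior belief.} When $s>1/4$, the audit cannot generate $u_1$. But the principal does not need it to. She can deduct $\lambda=(0,1,1)$ from all three items, which gives
\[
(2,3,3),\qquad(2,0,1),\qquad(2,1,0).
\]
Incentives are unchanged and she pays less. The audit generates this menu if and only if $s\leq1/3$. No other non-negative deduction does better, since $u_2$ and $u_3$ leave nothing more to deduct in states $\omega_2$ and $\omega_3$.

Proposition \ref{prop:reports} shows that this menu is the worst case, so $\mathcal{E}_s$ dominates $\mathcal{E}'$ if and only if $s\leq1/3$. All three reports matter. Without $u_3$, the principal could deduct $(0,1,2)$, and the threshold would rise to $2/5$. For $1/3<s\leq2/5$, the audit is weakly cheaper whenever the agent is asked a yes-or-no question, yet strictly more expensive for some question with three answers.

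\section{Model}\label{sec:model}

The model is that of \citet{xia2025a}.

\subsection{Preliminaries}

Superscripts index the coordinates of a vector. Inequalities are entrywise, and $v\gg0$ means that all entries are strictly positive. I write $\one$ for a vector of ones, $\delta_m$ for the $m$-th unit vector, and $|v|=\one\cdot v$ for $v\geq0$. For a matrix $A$, $\Col A$ is its column space, $\Cone A=\{Av:v\geq0\}$ is its conic span, and $\rowmin(A)$ is the vector of its row minima.

The states are $\Omega=\{\omega_1,\dots,\omega_N\}$ with $N\geq2$, and the prior $\mu_0\in\Delta\Omega$ is interior. An experiment with $M$ realizations is an $N\times M$ row stochastic matrix, and $E^M$ is the set of these. Realizations that never occur are deleted from the principal's experiment and from the experiment she asks for.

\subsection{Contracting for Information Acquisition}

A principal (she) wants an agent (he) to acquire $\EA\in E^K$ and report its realization. Both are risk neutral. She can contract only on his report and on the realization of an experiment $\EP\in E^M$, which is conditionally independent of what he learns. A contract is a matrix $T\in\R_+^{M\times K}$, whose column $T_k$ lists the payments after report $k$. Report $k$ therefore gives the state dependent utility $u_k=\EP T_k\in\Cone\EP$.

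The agent privately picks an experiment at a cost $C$, and each of its realizations recommends a report. He solves
\begin{equation}\label{eq:agent}
\max_{\mathcal{E}\in E^K}\ \sum_{k=1}^K\sum_{n=1}^N\mu_0^n\,\mathcal{E}_{nk}\,u_k^n-C(\mathcal{E}).
\end{equation}
A contract \emph{implements} $\EA$ if $\EA$ solves (\ref{eq:agent}).\footnote{The agent's outside option is zero. Since $T\geq0$ and learning nothing is free, he always participates.} The indirect cost $\kappa^{C,\mu_0}(\EA,\EP)$ is the infimum of the expected payment over implementing contracts, and is $+\infty$ if there are none. I call $(C,\mu_0,\EA)$ a \emph{task} with $K$ reports.

\subsection{Information Cost}

Let $\mathcal{C}$ be the class of all costs with values in $[0,\infty]$ that are Blackwell monotone and vanish on uninformative experiments. Xia works with a subclass $\mathcal{C}_1$. A cost is in $\mathcal{C}_1$ if it is the expectation of a function $c$ of the posterior, where $c$ is convex, lower semi-continuous and differentiable, has infinite slope at the boundary of $\Delta\Omega$, and satisfies $c(\mu_0)=0$.

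\begin{defn}[Indirect Cost Order]
Write $\EP\geK\EQ$ if
\begin{equation}\label{eq:order}
\kappa^{C,\mu_0}(\EA,\EP)\leq\kappa^{C,\mu_0}(\EA,\EQ)
\end{equation}
in every task with $C\in\mathcal{C}_1$. Say that $\EP$ dominates $\EQ$ \emph{with $K$ reports} if (\ref{eq:order}) holds in every such task with at most $K$ reports.
\end{defn}

The conic span order $\EP\geC\EQ$ means $\Cone\EP\supseteq\Cone\EQ$.

\section{Characterization of the Order}\label{sec:char}

Section \ref{sec:general} characterizes $\geK$ for arbitrary experiments and finds the number of reports needed to detect a failure. Section \ref{sec:three} reduces the characterization to finitely many tests when there are at most three states.

\subsection{General Case: Undominated Menus}\label{sec:general}

\begin{defn}[Menus]
A \emph{menu} is a finite nonempty set $U\subset\R^N$. It is \emph{undominated} if every $u\in U$ has a \emph{supporting belief} $x\in\Delta\Omega$, meaning that $x\cdot u\geq x\cdot u'$ for all $u'\in U$. Say that $\EP$ \emph{covers} $U$ if
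\[
U\subseteq\lambda+\Cone\EP\quad\text{for some }\lambda\in\R^N_+.
\]
\end{defn}

Supporting beliefs may lie on the boundary, and different items may share one. The vector $\lambda$ is what the principal saves in each state when she offers $U-\lambda$ in place of $U$. The next lemma translates between tasks and menus.

\begin{lem}[Tasks and Menus]\label{lem:tasks}
Fix $K$. If $\EP$ covers every undominated menu in $\Cone\EQ$ with at most $K$ items, then (\ref{eq:order}) holds in every task with at most $K$ reports and $C\in\mathcal{C}$. Otherwise, (\ref{eq:order}) fails in some task with at most $K$ reports and $C\in\mathcal{C}_1$.
\end{lem}

The first half is the argument of Example \ref{ex:three}. For the second, Farkas' lemma turns an uncovered menu into a prior at which every feasible deduction has a negative expected value. I then perturb the menu so that each item is strictly best at some interior belief, and smooth its value function into an information cost.

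\begin{thm}[Characterization of the Indirect Cost Order]\label{thm:general}
Let $\EP$ and $\EQ$ be any finite experiments, and let $r=\max\{2,\rank\EP\}$, so that $r\leq N$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\EP\geK\EQ$.
\item[(ii)] $\EP$ covers every undominated menu in $\Cone\EQ$.
\item[(iii)] $\EP$ covers every undominated menu in $\Cone\EQ$ with at most $r$ items.
\item[(iv)] For all beliefs $x_1,\dots,x_r$ and all $w_1,\dots,w_r\in\R^N$ with $\sum_kw_k\geq0$ and $\EP^{\intercal}w_k\geq0$ for every $k$, there are numbers $\phi_{kl}\geq0$ such that
\[
(\EQ)^{\intercal}\Big(w_k+\sum_l\phi_{lk}x_l-\sum_l\phi_{kl}x_k\Big)\geq0\quad\text{for every }k.
\]
\item[(v)] Inequality (\ref{eq:order}) holds in every task with $C\in\mathcal{C}$.
\end{enumerate}
\end{thm}

Condition (ii) shows how the indirect cost order relaxes the conic span order. The latter asks $\EP$ to cover \emph{every} menu in $\Cone\EQ$: adding the item $0$ to a menu forces $\lambda=0$. But an expert never chooses a strictly dominated report, so the menus that matter usually leave something to deduct.

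Condition (iv) is the dual statement. Each $w_k$ is a signed measure on states that looks non-negative when viewed through $\EP$. The conic span order requires it to look non-negative through $\EQ$ as well. The indirect cost order requires this only after a reallocation, in which report $k$ passes an amount $\phi_{kl}$ of the belief $x_k$ to report $l$.

\begin{cor}[Relation to the Conic Span Order]\label{cor:cone}
(a) $\EP\geK\EQ$ and $\EQ\geK\EP$ both hold if and only if $\Cone\EP=\Cone\EQ$. (b) If every realization of $\EQ$ rules out some state, then $\EP\geK\EQ$ if and only if $\EP\geC\EQ$.
\end{cor}

The bound of $N$ reports in Theorem \ref{thm:general} comes from Helly's theorem. To see that it is sharp, extend Example \ref{ex:three} to $N$ states. Let the $m$-th column of $\mathcal{E}'$ be $(2\cdot\one-\delta_m)/(2N-1)$. For $0<s<1/(N-1)$, let $\mathcal{E}_s$ be the identity matrix with its first row replaced by $(1-(N-1)s,s,\dots,s)$.

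\begin{prop}[Number of Reports]\label{prop:reports}
For $2\leq K\leq N$, $\mathcal{E}_s$ dominates $\mathcal{E}'$ with $K$ reports if and only if $s\leq2/(2N+K-3)$. In particular, $\mathcal{E}_s\geK\mathcal{E}'$ if and only if $s\leq2/(3N-3)$, while $\mathcal{E}_s\geC\mathcal{E}'$ if and only if $s\leq1/(2N-2)$.
\end{prop}

Each additional report thus makes the comparison strictly more demanding, up to $N$ reports and no further. For every $N$, the resulting order is strictly weaker than the conic span order.

\subsection{Three States: Likelihood Ratio Tests}\label{sec:three}

Let $e_1,\dots,e_{M'}$ be the columns of $\EQ$, so that $e_m^n$ is the probability of realization $m$ in state $\omega_n$. Define the smallest likelihood ratio of realization $m$ to realization $l$ by
\[
t_{lm}=\min\{e_m^n/e_l^n:\ e_l^n>0\}.
\]

\begin{defn}[Test Menus]
The test menus of $\EQ$ are
\begin{align*}
S_n&=\{e_l/e_l^n:\ e_l^n>0\},&&n=1,\dots,N,\\
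R_m&=\{t_{lm}e_l:\ l=1,\dots,M'\},&&m=1,\dots,M'.
\end{align*}
\end{defn}

Each test menu lets the agent bet on a single realization. In $S_n$, the stakes make him indifferent among all bets when he is sure of $\omega_n$. In $R_m$, each stake is as large as it can be without beating a unit bet on realization $m$ in any state. Every item of $R_m$ is therefore at most $e_m\in R_m$, with equality in some state. Both kinds of menus are undominated.

\begin{thm}[Explicit Characterization]\label{thm:three}
If $\EP$ covers the $N+M'$ test menus of $\EQ$, then it dominates $\EQ$ with three reports. If $\rank\EP\leq3$ or $\rank\EQ\leq2$, then
\[
\EP\geK\EQ\quad\Longleftrightarrow\quad\EP\text{ covers }S_1,\dots,S_N\text{ and }R_1,\dots,R_{M'}.
\]
\end{thm}

The equivalence applies to all experiments on at most three states. It also applies on any state space if $\EP$ has at most three realizations or $\EQ$ has two.

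The proof looks at the Farkas multipliers of an uncovered three-item menu, and counts the multipliers that are negative somewhere on $\Cone\EQ$. If there is only one, the violation can be moved to some $R_m$. If at most one is not, it can be moved to some $S_n$. With three reports these two cases are exhaustive. With four they are not, which is the source of the results in Section \ref{sec:limits}.

The tests have a closed form when $\EP$ is invertible.\footnote{The formula is in the spirit of Proposition 2 of \citet{xia2025a}. That proposition is stated under full row rank, but its proof uses the absence of side bets, which requires linearly independent columns. I do not rely on it.}

\begin{cor}[Three States]\label{cor:three}
Suppose $N=3$, $\EP$ is square and invertible, and $\EQ$ has no zero entries. Let $G=\EP^{-1}\EQ$. Then $\EP\geK\EQ$ if and only if
\[
\EP\rowmin\big(G\diag(t)\big)\geq0
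\]
for each of the vectors $t=(1/e_l^n)_l$, $n=1,2,3$, and $t=(t_{lm})_l$, $m=1,\dots,M'$.
\end{cor}

With two states, I recover Proposition 4 of \citet{xia2025a}, now for any number of realizations. Let $\underline{\ell}$ and $\bar{\ell}$ be the smallest and largest ratios of the second row of $\EP$ to its first row. Define $\underline{\ell}'$ and $\bar{\ell}'$ in the same way for $\EQ$.

\begin{cor}[Two States]\label{cor:two}
Suppose $N=2$ and both experiments are informative and have no zero entries. Then $\EP\geK\EQ$ if and only if $\bar{\ell}-\underline{\ell}\geq\bar{\ell}'-\underline{\ell}'$ and $1/\underline{\ell}-1/\bar{\ell}\geq1/\underline{\ell}'-1/\bar{\ell}'$.
\end{cor}

\section{Limits of Explicit Characterizations}\label{sec:limits}

This section shows that Theorem \ref{thm:three} cannot be extended. Section \ref{sec:four} rules out finite lists of test menus from four states on. Section \ref{sec:hard} determines the computational complexity of the order.

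\subsection{Four States: No Finite List of Tests}\label{sec:four}

The smallest case not covered by Theorem \ref{thm:three} has $\rank\EP=4$ and $\rank\EQ=3$. Its conclusion fails there, no matter how the test menus are chosen.

\begin{thm}[No Finite List of Tests]\label{thm:four}
Let $N\geq4$, and let $\EQ$ have rows $(1,3,2)/6$, $(1,1,1)/3$, and $N-2$ copies of $(1,2,1)/4$. For every finite list of undominated menus in $\Cone\EQ$, there is an experiment $\EP$ of rank four that covers each menu on the list but does not satisfy $\EP\geK\EQ$.
\end{thm}

The proof constructs a family of experiments with two parameters $(a,b)$. Covering a given menu imposes finitely many linear inequalities on $(a,b)$. Dominance, on the other hand, holds if and only if $a+b\leq2\sqrt{a}$. Since this region is not a polygon, no finite list of menus can carve it out.

\subsection{Many States: Computational Complexity}\label{sec:hard}

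Theorem \ref{thm:four} leaves room for a simple criterion of some other kind, such as a matrix factorization. I now show that one should not expect any. Let $\forall\R$ be the class of problems that reduce in polynomial time to deciding a universally quantified sentence made of polynomial inequalities over the reals. It contains coNP; see \citet{schaefer2024} for background.

\begin{thm}[Complexity of the Indirect Cost Order]\label{thm:hard}
\leavevmode
\begin{enumerate}
\item[(a)] Fix $d\geq2$. Given a homogeneous polynomial $q$ of degree $d$ with integer coefficients, one can compute in polynomial time two rational experiments, with $\EP$ square and invertible, such that $\EP\geK\EQ$ if and only if $q(z)\geq0$ for all $z\geq0$.
\item[(b)] Deciding whether $\EP\geK\EQ$ for rational experiments is $\forall\R$-complete, and in particular coNP-hard.
\item[(c)] For each fixed $N$, it can be decided in polynomial time.
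\end{enumerate}
\end{thm}

The order therefore cannot be decided by a linear program constructed in polynomial time, unless $\mathrm{P}=\mathrm{NP}$. The difficulty does not come from computing the indirect cost of a given menu, which is a linear program. It comes from the requirement that the menu be undominated. The smallest stake at which a bet on one realization becomes undominated is the value of a zero-sum game between the other reports and the states. The proof uses sums of such values to represent $q$.

\section{Conclusion}\label{sec:conclusion}

The indirect cost order is the conic span order restricted to undominated menus, with a common deduction allowed. It reduces to finitely many likelihood ratio tests with up to three states, and not beyond. Several questions remain. First, the order asks for dominance at every prior and every cost. Fixing the prior, or restricting attention to entropy costs, may give orders that rank more pairs and are easier to check. Second, my arguments use polyhedral cones, and experiments with infinitely many realizations would need additional work. Third, with a risk averse agent a deduction in utility is no longer a saving in money, so a different criterion may be needed.

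\newpage
\appendix

\section{Omitted Proofs}\label{app}

I start with two descriptions of covering. Menus may be listed with repetitions.

\begin{lem}\label{lem:farkas}
$\EP$ covers $\{u_1,\dots,u_K\}$ if and only if $\sum_kw_k\cdot u_k\geq0$ for all $w_1,\dots,w_K\in\R^N$ satisfying
\begin{equation}\label{eq:mult}
\sum_kw_k\geq0\quad\text{and}\quad\EP^{\intercal}w_k\geq0\text{ for every }k.
\end{equation}
\end{lem}

\begin{proof}
Apply Farkas' lemma to the system $\lambda+\EP T_k=u_k$, $1\leq k\leq K$, in the non-negative unknowns $\lambda,T_1,\dots,T_K$.
\end{proof}

\begin{lem}\label{lem:indep}
Let $P\geq0$ have linearly independent columns and no zero row. Let $F$ satisfy $F\one\gg0$ and $PF\geq0$. Obtain $\EP$ from $P\diag(F\one)$, and $\EQ$ from $PF$, by scaling each row to sum to one. If $V$ has columns $v_1,\dots,v_K$, then $\EP$ covers $\{\EQ v_1,\dots,\EQ v_K\}$ if and only if $P\rowmin(FV)\geq0$.
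\end{lem}

\begin{proof}
The two matrices have the same row sums $PF\one\gg0$. After scaling the rows of $P$, which does not affect the stated inequality, I may assume $\EQ=PF$ and $\Cone\EP=\Cone P$. If $PFv_k-\lambda\in\Cone P$, then $\lambda=Pz$ for some $z$. By independence, $P(Fv_k-z)\in\Cone P$ for all $k$ if and only if $z\leq\rowmin(FV)$. Since $P\geq0$, some such $z$ has $Pz\geq0$ if and only if the largest one does.
\end{proof}

\subsection{Omitted Proofs in Section \ref{sec:char}}

\begin{proof}[Proof of Lemma \ref{lem:tasks}]
Suppose the covering condition holds. Take a task with at most $K$ reports and $C\in\mathcal{C}$, and a contract $T'$ that implements $\EA$ under $\EQ$. Let $u_k=\EQ T_k'$, and let $x_k$ be the $k$-th posterior of $\EA$. If $x_k\cdot u_l>x_k\cdot u_k$, the agent could report $l$ whenever $\EA$ recommends $k$. This garbles $\EA$ and strictly raises his payment, contradicting optimality. So the menu $\{u_k\}$ is undominated, and there are $\lambda\geq0$ and $T\geq0$ with $\EP T_k=u_k-\lambda$. Replacing $T'$ by $T$ lowers the expected payment from every choice in (\ref{eq:agent}) by the same amount $\mu_0\cdot\lambda\geq0$. Hence $T$ implements $\EA$ at a weakly lower cost, and (\ref{eq:order}) follows.

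Conversely, let $u_1,\dots,u_K\in\Cone\EQ$ be distinct and form an undominated menu that is not covered, lowering $K$ if necessary. Let $x_k$ support $u_k$. By Lemma \ref{lem:farkas}, there are $w_k$ satisfying (\ref{eq:mult}) with
\begin{equation}\label{eq:viol}
\sum_kw_k\cdot u_k<0.
\end{equation}

\emph{Step 1: Breaking ties.} Let $s_k=\frac12\|u_k+\one\|_2^2$ and $\bar s=\max_ks_k$. Define
\[
u_k^\epsilon=u_k+\epsilon(\bar s-s_k)\one\in\Cone\EQ,\qquad x_k^\epsilon=x_k+\epsilon(u_k+\one)\gg0.
\]
For $l\neq k$,
\[
x_k^\epsilon\cdot(u_k^\epsilon-u_l^\epsilon)=x_k\cdot(u_k-u_l)+\frac{\epsilon}{2}\|u_k-u_l\|_2^2+O(\epsilon^2),
\]
which is positive for small $\epsilon>0$. Inequality (\ref{eq:viol}) survives the perturbation. After normalizing $x_k^\epsilon$, I may thus assume that $u_k$ is the unique best item at an interior belief $x_k$.

\emph{Step 2: The prior and the target.} Adding a small positive vector to $w_1$ preserves (\ref{eq:mult}) and (\ref{eq:viol}). I may therefore assume, after rescaling, that $\mu_0:=\sum_kw_k$ is an interior belief at which the menu has a unique best item, say $u_1$. Give a small probability $p_k>0$ to each $x_k$ with $k\geq2$. Let $p_1=1-\sum_{k\geq2}p_k$, and redefine $x_1$ by $\sum_kp_kx_k=\mu_0$. Then $x_1$ is close to $\mu_0$, so it is interior and $u_1$ is uniquely best there. Let $\EA$ induce the posteriors $x_k$ with probabilities $p_k$.

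\emph{Step 3: The cost.} Let $h(x)=\max_kx\cdot u_k$ and $\tilde h(x)=\mathbb{E}\,h(x+\xi)$. Here $\xi$ has mean zero and a smooth density supported in a small ball of $\{\xi:\one\cdot\xi=0\}$. The function $\tilde h$ is smooth and convex on $\Delta\Omega$, and it equals $h$ near $\mu_0$ and near each $x_k$. Pick $\eta>0$ below all coordinates of these beliefs. Let $\psi(s)=s\log(s/\eta)-s+\eta$ on $[0,\eta]$, and $\psi(s)=0$ for $s>\eta$. Then
\[
c(x)=\tilde h(x)-h(\mu_0)+\sum_n\psi(x^n)
\]
defines a cost in $\mathcal{C}_1$, and $c(x)=x\cdot u_k-h(\mu_0)$ near $x_k$.

\emph{Step 4: The comparison.} Describe the agent's choice by the joint probabilities $q_k=(\mu_0^n\mathcal{E}_{nk})_n$, which range over $q_k\geq0$ with $\sum_kq_k=\mu_0$. If he is offered the utilities $\tilde u_k$, his payoff is $\sum_k[q_k\cdot\tilde u_k-|q_k|\,c(q_k/|q_k|)]$, which is concave. Near the target $q_k=p_kx_k\gg0$, it equals $\sum_kq_k\cdot(\tilde u_k-u_k)+h(\mu_0)$. So the target is optimal if and only if $\tilde u_k-u_k$ does not depend on $k$.

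Under $\EQ$, the principal can offer $\tilde u_k=u_k$ and pay $\pi=\sum_kp_kx_k\cdot u_k$. Under $\EP$, any implementing contract has $\EP T_k=u_k-\lambda$ for some $\lambda\in\R^N$. By (\ref{eq:mult}), $0\leq\sum_kw_k\cdot\EP T_k=\sum_kw_k\cdot u_k-\mu_0\cdot\lambda$. Its expected payment $\pi-\mu_0\cdot\lambda$ is then at least $\pi-\sum_kw_k\cdot u_k$, which exceeds $\pi$ by (\ref{eq:viol}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Lemma \ref{lem:tasks} shows that (i), (ii) and (v) are equivalent. Clearly (ii) implies (iii).

Assume (iii), and let $L=\Col\EP$. Take a column $e$ of $\EQ$, with smallest entry $\theta$. The menu $\{e,\theta\one\}\subset\Cone\EQ$ is undominated, because its items tie in some state. It is therefore covered, so $e-\theta\one\in L$. Since $\one\in L$, it follows that $\Col\EQ\subseteq L$.

Now take any undominated $U\subset\Cone\EQ$. It is covered if the convex subsets
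\[
L\cap\R^N_+\quad\text{and}\quad u-\Cone\EP,\ u\in U,
\]
of $L$ have a common point. By Helly's theorem, it suffices that any $\dim L+1$ or fewer of them have one. A subfamily that includes $L\cap\R^N_+$ involves at most $r$ items of $U$. These form an undominated menu, so (iii) applies. A subfamily without $L\cap\R^N_+$ contains $-t\one$ for large $t$, because $u=\EP v$ gives $u+t\one=\EP(v+t\one)$. This proves (ii).

Finally, by Lemma \ref{lem:farkas}, (iii) says the following. For all $w_1,\dots,w_r$ satisfying (\ref{eq:mult}) and all beliefs $x_1,\dots,x_r$, the inequalities $v_k\geq0$ and $x_k\cdot\EQ(v_k-v_l)\geq0$, for all $k$ and $l$, imply $\sum_kw_k\cdot\EQ v_k\geq0$. By Farkas' lemma, this implication holds if and only if there are $\phi_{kl}\geq0$ with
\[
\sum_kw_k\cdot\EQ v_k-\sum_{k,l}\phi_{kl}\,x_k\cdot\EQ(v_k-v_l)\geq0\quad\text{for all }v_1,\dots,v_r\geq0.
\]
Collecting the coefficient of each $v_k$ gives (iv).
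\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cone}]
Conic span dominance gives covering with $\lambda=0$, which proves both ``if'' statements.

(a) Fix an interior belief $x$. Let $B$ and $B'$ be the intersections of $\Cone\EP$ and $\Cone\EQ$ with $\{u:x\cdot u=1\}$. Each is a polytope whose vertices form an undominated menu. Mutual dominance gives $\lambda,\lambda'\geq0$ with $x\cdot\lambda\leq1$, $x\cdot\lambda'\leq1$, and
\[
B'\subseteq\lambda+(1-x\cdot\lambda)B,\qquad B\subseteq\lambda'+(1-x\cdot\lambda')B'.
\]
So $B$ and $B'$ have the same diameter. If it is zero, both equal $\{\one\}$. Otherwise $x\cdot\lambda=x\cdot\lambda'=0$, so $\lambda=\lambda'=0$ and $B=B'$.

(b) If a column $e$ of $\EQ$ has a zero entry, then $\{e,0\}$ is undominated. Covering it forces $\lambda=0$, so $e\in\Cone\EP$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reports}]
We have $\Cone\mathcal{E}_s=\{u\geq0:u^1\geq s\sum_{n\geq2}u^n\}$. Checking the columns of $\mathcal{E}'$ gives the conic span threshold. To cover a menu $U\subset\R^N_+$, it is best to take $\lambda^1=0$ and $\lambda^n=\min_{v\in U}v^n$ for $n\geq2$. So $U$ is covered if and only if
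\begin{equation}\label{eq:audit}
s\sum_{n\geq2}\max_{v\in U}(u^n-v^n)\leq u^1\quad\text{for all }u\in U.
\end{equation}

Let $a_m=2\cdot\one-\delta_m$. The menu $\{2a_1,a_2,\dots,a_K\}$ is undominated, since all items equal $2$ in state $\omega_1$. At $u=2a_1$, (\ref{eq:audit}) reads $s[3(K-1)+2(N-K)]\leq2$. By Lemma \ref{lem:tasks}, the stated bound on $s$ is necessary.

For sufficiency, let $U\subset\Cone\mathcal{E}'$ be undominated with at most $K$ items. Take $u,v\in U$, and write $u=2|\alpha|\one-\alpha$ and $v=2|\beta|\one-\beta$ with $\alpha,\beta\geq0$. Some state has $v^n\geq u^n$, so $\gamma:=2|\beta|-|\alpha|\geq0$. For every $n$, we have $u^n-u^1-v^n\leq\beta^n-\gamma$. Hence
\[
\sum_{n\geq2}(u^n-u^1-v^n)^+\leq(|\beta|-\gamma)^+=(|\alpha|-|\beta|)^+\leq|\alpha|/2\leq u^1/2.
\]
Since $\max_{v\in U}(u^n-v^n)\leq u^1+\sum_{v\neq u}(u^n-u^1-v^n)^+$, the sum in (\ref{eq:audit}) is at most $[N-1+(K-1)/2]u^1$. So (\ref{eq:audit}) holds when $s\leq2/(2N+K-3)$. The threshold for $\geK$ is the case $K=N$, by Theorem \ref{thm:general}.
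\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
The test menus are undominated, so covering them is necessary for $\geK$. Suppose from now on that they are covered.

\emph{Three reports.} Let $\{u_1,u_2,u_3\}\subset\Cone\EQ$ be undominated, with supporting beliefs $x_k$. Let $w_1,w_2,w_3$ satisfy (\ref{eq:mult}). By Lemmas \ref{lem:tasks} and \ref{lem:farkas}, it suffices to show that $\sum_kw_k\cdot u_k\geq0$. Lemma \ref{lem:farkas} gives this inequality for any three items taken from one test menu.

If a column $e_m$ has a zero entry, then $R_m$ contains both $0$ and $e_m$. In that case $e_m\in\Cone\EP$, so $w_k\cdot e_m\geq0$ for all $k$. For a belief $x$, define
\[
g_k(x)=\min\Big\{\frac{w_k\cdot e_m}{x\cdot e_m}:\ x\cdot e_m>0\Big\}.
\]
Columns with $x\cdot e_m=0$ have a zero entry. Therefore $w_k\cdot e_m\geq g_k(x)\,x\cdot e_m$ for every $m$, and
\begin{equation}\label{eq:g}
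w_k\cdot u\geq g_k(x)\,x\cdot u\quad\text{for all }u\in\Cone\EQ.
\end{equation}
Call $k$ \emph{negative} if $w_k\cdot e_m<0$ for some $m$. Such a column has no zero entry. So $g_k(x)<0$ for all $x$ if $k$ is negative, and $g_k(x)\geq0$ for all $x$ otherwise. After relabeling, one of two cases occurs.

\emph{Case 1: Neither $2$ nor $3$ is negative.} For $k=2,3$, let column $m_k$ attain $g_k(x_k)$. Write $u_1=\sum_m\alpha_me_m$ with $\alpha\geq0$. By (\ref{eq:g}), the optimality of $u_k$ at $x_k$, and $e_m\geq t_{m_km}e_{m_k}$,
\[
w_k\cdot u_k\geq g_k(x_k)\,x_k\cdot u_1\geq\sum_m\alpha_mt_{m_km}\,g_k(x_k)\,x_k\cdot e_{m_k}=\sum_m\alpha_m\,w_k\cdot(t_{m_km}e_{m_k}).
\]
It follows that
\[
\sum_kw_k\cdot u_k\geq\sum_m\alpha_m\Big[w_1\cdot e_m+\sum_{k=2,3}w_k\cdot(t_{m_km}e_{m_k})\Big].
\]
Each bracket is non-negative because $R_m$ is covered.

\emph{Case 2: Both $2$ and $3$ are negative.} Let $x=x_1$ and $g_k=g_k(x)$, attained by column $m_k$. Since $g_2,g_3<0$ and $x\cdot u_k\leq x\cdot u_1$, (\ref{eq:g}) gives
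\[
\sum_kw_k\cdot u_k\geq(g_1+g_2+g_3)\,x\cdot u_1.
\]
It remains to show that $g_1+g_2+g_3\geq0$. The columns $e_{m_2}$ and $e_{m_3}$ have no zero entry. Whenever $e_{m_1}^n>0$, the fact that $S_n$ is covered gives
\[
w_1\cdot e_{m_1}+\sum_{k=2,3}(w_k\cdot e_{m_k})\frac{e_{m_1}^n}{e_{m_k}^n}\geq0.
\]
Average these inequalities with the weights $\pi^n=x^ne_{m_1}^n/(x\cdot e_{m_1})$. By the Cauchy--Schwarz inequality,
\[
\sum_n\pi^n\frac{e_{m_1}^n}{e_{m_k}^n}\geq\frac{x\cdot e_{m_1}}{x\cdot e_{m_k}}.
\]
Because $w_k\cdot e_{m_k}<0$ for $k=2,3$, this yields $(x\cdot e_{m_1})(g_1+g_2+g_3)\geq0$, as required.

\emph{The rank conditions.} If $\rank\EP\leq3$, Theorem \ref{thm:general}(iii) completes the proof. If $\rank\EQ=1$, undominated menus in $\Cone\EQ$ have a single item, which is covered by taking $\lambda$ equal to it.

If $\rank\EQ=2$, then $\Cone\EQ$ is generated by two columns $e$ and $e'$, with $e+e'\gg0$. Write the items of an undominated menu as $u_k=a_ke+b_ke'$ with $a_k,b_k\geq0$. No item is strictly larger than another in both coefficients. So the items can be ordered with $a_1\geq\dots\geq a_K$ and $b_1\leq\dots\leq b_K$. Let $p_i=(a_i-a_{i+1})e$ and $p_i'=(b_{i+1}-b_i)e'$. The menu $\{p_i,p_i'\}\subset\Cone\EQ$ is a translate of $\{u_i,u_{i+1}\}$, so it is undominated. By the first part of the proof, it is covered with some $\lambda_i\geq0$. Since
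\[
u_k=a_Ke+b_1e'+\sum_{i\geq k}p_i+\sum_{i<k}p_i',
\]
the whole menu is covered with $\lambda=a_Ke+b_1e'+\sum_i\lambda_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:three}]
Combine Theorem \ref{thm:three} with Lemma \ref{lem:indep}, taking $P=\EP$, $F=G$ and $V=\diag(t)$. Note that $G\one=\one$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
By Theorem \ref{thm:general}, only the conic spans matter. I may therefore replace $\EQ$ by the binary experiment with likelihood ratios $\underline{\ell}'$ and $\bar{\ell}'$. Each $R_m$ is then a positive multiple of $S_1$ or $S_2$.

We have $\Cone\EP=\{u:\underline{\ell}u^1\leq u^2\leq\bar{\ell}u^1\}$ and $S_1=\{(1,\underline{\ell}'),(1,\bar{\ell}')\}$. Writing $\lambda^1=1-s$, we see that $S_1$ is covered if and only if $\bar{\ell}'-s\bar{\ell}\leq\lambda^2\leq\underline{\ell}'-s\underline{\ell}$ for some $s\leq1$ and $\lambda^2\geq0$. This is equivalent to
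\[
\bar{\ell}-\underline{\ell}\geq\bar{\ell}'-\underline{\ell}'\quad\text{and}\quad\bar{\ell}/\underline{\ell}\geq\bar{\ell}'/\underline{\ell}'.
\]
By symmetry, $S_2$ is covered if and only if the same holds for the reciprocal likelihood ratios. The condition on $\bar{\ell}/\underline{\ell}$ follows from the two conditions on differences, because $(\bar{\ell}-\underline{\ell})(1/\underline{\ell}-1/\bar{\ell})=\bar{\ell}/\underline{\ell}+\underline{\ell}/\bar{\ell}-2$ increases with $\bar{\ell}/\underline{\ell}\geq1$.
\end{proof}

\subsection{Omitted Proofs in Section \ref{sec:limits}}

Both proofs construct matrices $P$ and $F$ as in Lemma \ref{lem:indep}. Let $X$ be the set of nonzero non-negative combinations of the rows of $PF$. Up to scale, these are the distributions of realizations of $\EQ$ that the agent can expect. Call a matrix $V\geq0$ \emph{undominated} if each of its columns $v_k$ is supported by some $x\in X$, that is, $x\cdot v_k\geq x\cdot v_l$ for all $l$. For a row $f$ of $F$, write
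\[
\langle f\rangle=\min_kf\cdot v_k.
\]
By Theorem \ref{thm:general} and Lemma \ref{lem:indep}, $\EP\geK\EQ$ if and only if $P\rowmin(FV)\geq0$ for every undominated $V$. This gives one inequality in the numbers $\langle f\rangle$ for each row of $P$.

\begin{proof}[Proof of Theorem \ref{thm:four}]
For $(a,b)\in[1/4,4/9]\times[0,1]$, let
\[
F=\begin{bmatrix}1&3&2\\1&1&1\\4-a&7&-b\\a-1&-1&2+b\end{bmatrix},\qquad
P=\begin{bmatrix}1&0&0&0\\0&1&0&0\\4-a+b&3+a+b&1&0\\1&1&1&1\end{bmatrix}.
\]
If $N>4$, repeat the last row of $P$. Denote the rows of $F$ by $f_1,\dots,f_4$. Their sums are positive. The rows of $PF$ are $(1,3,2)$, $(1,1,1)$, $(11-a+2b)(1,2,1)$ and $5(1,2,1)$. So Lemma \ref{lem:indep} produces the experiment $\EQ$ of the theorem, together with an experiment $\mathcal{E}_{a,b}$ of rank four. I claim that
\begin{equation}\label{eq:parabola}
\mathcal{E}_{a,b}\geK\EQ\quad\Longleftrightarrow\quad a+b\leq2\sqrt a.
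\end{equation}

Let $g_p=(1-p,1,p)$. Checking the three generators of $X$ shows that every $x\in X$ satisfies
\[
\one\leq x/x^1\leq f_1\qquad\text{and}\qquad g_p\leq x/x^2\leq f_2\ \text{ for some }p\in[1/2,2/3].
\]
Take an undominated $V$. Let $H=\max_k|v_k|$ and $H_p=\max_kg_p\cdot v_k$. If $x$ supports $v_k$, then $f_1\cdot v_k\geq x\cdot v_k/x^1\geq\max_lx\cdot v_l/x^1\geq H$. Hence $\langle f_1\rangle\geq H$. The same argument, applied to the column that minimizes $f_2$, gives $\langle f_2\rangle\geq H_p$ for some $p\in[1/2,2/3]$. Also, $\langle f_3\rangle\geq-bH$. The inequalities for the first three rows of $P$ therefore hold for all $(a,b)$. What remains is
\begin{equation}\label{eq:fourth}
\langle f_1\rangle+\langle f_2\rangle+\langle f_3\rangle+\langle f_4\rangle\geq0.
\end{equation}

Suppose $a+b\leq2\sqrt a$, and let $s=a/p\in(0,1)$. Then
\[
-f_4\leq sg_p+(1-s)\one,\qquad-f_3\leq(1-s)g_p+s\one.
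\]
The first inequality is an equality in the first two coordinates and is clear in the third. The second is clear except in the third coordinate. There it reads $a+b\leq p+a/p$, which holds because $p+a/p\geq2\sqrt a$. So $\langle f_3\rangle+\langle f_4\rangle\geq-H_p-H$, and (\ref{eq:fourth}) follows.

Suppose instead that $a+b>2\sqrt a$. Let $p=\sqrt a\in[1/2,2/3]$ and
\[
v_1=(p,0,0),\quad v_2=(0,p^2,0),\quad v_3=(0,0,p),\quad v_4=(1-p,2p-1,0).
\]
The vector $\one\in X$ values these columns at $p,p^2,p,p$. The vector $g_p$ lies in $X$, as a mixture of $(1,2,1)/2$ and $(1,3,2)/3$, and values them at $p(1-p),p^2,p^2,p^2$. So $V$ is undominated. The left side of (\ref{eq:fourth}) is at most $\sum_jf_j\cdot v_j=p(2p-a-b)<0$. This proves (\ref{eq:parabola}).

Finally, $F$ is affine in $(a,b)$. For a fixed $V$, (\ref{eq:fourth}) is thus a finite system of affine inequalities in $(a,b)$. The parameters at which $\mathcal{E}_{a,b}$ covers a given finite list of undominated menus therefore form a polygon, which contains the region in (\ref{eq:parabola}). That region is not a polygon, since the strictly concave arc $b=2\sqrt a-a$ runs through the interior of the parameter rectangle. So the containment is strict.
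\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}(a)]
The case $q=0$ is trivial. Otherwise, write $q(z)=\sum_Ic_Iz^{i_1}\cdots z^{i_d}$ for $z\in\R^D$. Here $I=(i_1,\dots,i_d)$ ranges over the monomials with $c_I\neq0$, and superscripts are coordinates. Let $B=\sum_I|c_I|$ and $R=2d+3\geq7$.

\emph{Step 1: Writing $q$ in terms of game values.} I use zero-sum matrix games with $d$ columns, in which the column player maximizes. They depend on a tuple $\bm{z}=(z_1,\dots,z_d)$ of vectors in $\R^D_+$. In game $j$, the entry in row $\rho$ and column $k$ has the form $a_{j\rho k}\cdot z_k$ with $a_{j\rho k}\in[1,R]^D$. The value $\val_j(\bm{z})$ is then non-negative and homogeneous of degree one. It changes by at most $R\max_k\|z_k-z_k'\|_1$ when $\bm{z}$ is replaced by $\bm{z}'$. There is one game for each monomial and one for each variable.

For the monomial $I$, let $\sigma$ be the sign of $c_I$. The rows are the pairs $(l,\tau)$ with $1\leq l<d$ and $\tau=\pm1$. The entry in column $k$ is
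\[
(d+2)|z_k|+\sigma[k=d]\,z_k^{i_d}+\tau d\,\big([k>l]\,|z_k|-[k\geq l]\,z_k^{i_l}\big),
\]
where $[\cdot]$ is one if the condition holds and zero otherwise. All coefficients lie in $[1,R]$. Suppose every $z_k$ equals $z$, with $|z|=1$. Let $A_l$ be the probability that the column player chooses some $k\geq l$, so that $A_1=1$. He then guarantees exactly
\[
d+2+\sigma A_dz^{i_d}-d\max_{l<d}|A_{l+1}-A_lz^{i_l}|.
\]
By telescoping, $|A_d-z^{i_1}\cdots z^{i_{d-1}}|\leq\sum_{l<d}|A_{l+1}-A_lz^{i_l}|$. It is therefore optimal to set $A_{l+1}=A_lz^{i_l}$ for all $l$, which is feasible. Thus
\begin{equation}\label{eq:monomial}
\val_I(z,\dots,z)=d+2+\sigma z^{i_1}\cdots z^{i_d}\quad\text{when }|z|=1.
\end{equation}

For the variable $i$, the game has a single row, with entries $|z_k|+z_k^i$. Define
\[
\Pi(\bm{z})=\sum_{i=1}^D\Big[\val_i(\bm{z})-\frac1d\sum_k(|z_k|+z_k^i)\Big].
\]
This vanishes when all $z_k$ are equal. The maximum of $d$ numbers exceeds their mean by at least $1/d$ times their range. So for $y=z_k-z_1$ and $y'=y+(\one\cdot y)\one$, we have $\Pi(\bm{z})\geq\|y'\|_1/d$. Since $y=y'-\frac{\one\cdot y'}{D+1}\one$, we also have $\|y\|_1\leq2\|y'\|_1$. Hence $\Pi(\bm{z})\geq\max_k\|z_k-z_1\|_1/(2d)$.

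Now let
\[
\Phi(\bm{z})=\sum_I|c_I|\big(\val_I(\bm{z})-(d+2)|z_1|\big)+2dRB\,\Pi(\bm{z}).
\]
The bound on $\Pi$ and the Lipschitz property of the values give $\Phi(\bm{z})\geq\Phi(z_1,\dots,z_1)$. By (\ref{eq:monomial}), $\Phi(z,\dots,z)=q(z)$ when $|z|=1$. In particular, if $q\geq0$ on $\R^D_+$, then $\Phi\geq0$ everywhere. Collecting terms,
\[
\Phi(\bm{z})=\sum_j\beta_j\val_j(\bm{z})-\sum_{k=1}^d\gamma_k|z_k|
\]
for positive integers $\beta_j$ and $\gamma_k$, where $j$ runs over all the games.

\emph{Step 2: The experiments.} The realizations of $\EQ$ consist of $d$ blocks of $D$ coordinates, plus one coordinate for each game. The matrix $F$ has the following rows.
\begin{itemize}
\item For each game $j$ and each of its rows $\rho$, the vector $g_{j\rho}$ equals $a_{j\rho k}$ on block $k$, $1$ at coordinate $j$, and $1/R$ at the other game coordinates.
\item The vector $g_0$ equals $2R$ on all blocks and $1$ at all game coordinates.
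\item For each game $j$, the vector $f_j$ equals $\beta_j$ at coordinate $j$ and $R^2\beta_j$ elsewhere.
\item For each $k$, the vector $h_k$ equals $-\gamma_k$ on block $k$. Its other entries are chosen so that $\sum_jf_j+\sum_kh_k=Lg_0$, where $L=R^2\sum_j\beta_j+dD\sum_k\gamma_k+1$. At each coordinate, the amount needed is split equally among those $h_k$ not yet defined there.
\end{itemize}
By the choice of $L$, each $h_k$ is positive outside block $k$, and exceeds $D\gamma_k$ at the game coordinates. So all rows of $F$ have positive sums. Let $\epsilon=1/(R^2Q)$, where $Q$ is the largest absolute value of an entry of any $f_j$ or $h_k$. The rows of $P$ are the weights that form the following combinations of the rows of $F$:
\begin{enumerate}
\item[(A)] each $g_{j\rho}$, and $g_0$;
\item[(B)] $g_0+\epsilon f$, for $f$ equal to each $f_j$ and to each of $h_1,\dots,h_{d-1}$;
\item[(C)] $\sum_jf_j+\sum_kh_k=Lg_0$.
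\end{enumerate}
In this order, $P$ is square, non-negative and lower triangular with a positive diagonal. The construction takes polynomial time. Since $\|\epsilon f\|_\infty\leq1/49$, the rows of $PF$ have two properties.
\begin{enumerate}
\item[(P1)] All entries of a row are positive, and the ratio of any two is at most $R^2$. The same then holds for every $x\in X$.
\item[(P2)] Fix a game $j$. In any row other than those of the form $g_{j\rho}$, each block entry is at least $R$ times the entry at $j$.
\end{enumerate}
Lemma \ref{lem:indep} now defines $\EP$ and $\EQ$.

Given $\bm{z}$, let $\hat z_k$ equal $z_k$ on block $k$ and zero elsewhere. The set $\{x/x^j:x\in X\}$ is the convex hull of the rows of $PF$, each divided by its entry at $j$. Among these, the rows $g_{j\rho}$ reproduce game $j$. By (P2), all the others are at least as large on the blocks, so they do not help the minimizer. Thus
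\begin{equation}\label{eq:value}
\min_{x\in X}\max_k\frac{x\cdot\hat z_k}{x^j}=\val_j(\bm{z}).
\end{equation}

\emph{Step 3: Only row (C) matters.} Let $V$ be undominated. The inequalities for the rows (A) hold because these vectors are positive. By (P1), $R^2|v_k|\geq|v_l|$ for all $k$ and $l$. For a row (B), it follows that
\[
\langle g_0\rangle+\epsilon\langle f\rangle\geq\min_k|v_k|-R^{-2}\max_k|v_k|\geq0.
\]
So $\EP\geK\EQ$ if and only if $\Psi(V):=\sum_j\langle f_j\rangle+\sum_k\langle h_k\rangle\geq0$ for every undominated $V$.

\emph{Step 4: The equivalence.} Suppose $q\geq0$ on $\R^D_+$, and let $V$ be undominated. Let $v_{(k)}$ be a column that minimizes $h_k$, and let $z_k$ be its restriction to block $k$. Then $\langle h_k\rangle\geq-\gamma_k|z_k|$ and $v_{(k)}\geq\hat z_k$. Take any column $v$, supported by $x\in X$. By (P1), $f_j\geq\beta_jx/x^j$. Using (\ref{eq:value}),
\[
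f_j\cdot v\geq\beta_j\frac{x\cdot v}{x^j}\geq\beta_j\max_k\frac{x\cdot v_{(k)}}{x^j}\geq\beta_j\val_j(\bm{z}).
\]
Hence $\Psi(V)\geq\Phi(\bm{z})\geq0$.

Conversely, suppose $q(z)<0$ for some $z\geq0$ with $|z|=1$. Let $\bm{z}=(z,\dots,z)$. Let $V$ have the columns $\hat z_1,\dots,\hat z_d$ and, for each game $j$, the column $\val_j(\bm{z})\delta_j$. By (\ref{eq:value}), $x\cdot\val_j(\bm{z})\delta_j\leq\max_kx\cdot\hat z_k$ for every $x\in X$, with equality for some $x$. So each column $\val_j(\bm{z})\delta_j$ is supported. The columns $\hat z_k$ all tie at the row of $PF$ that comes from any one variable game, so they are supported too. Thus $V$ is undominated, and
\[
\Psi(V)\leq\sum_jf_j\cdot\val_j(\bm{z})\delta_j+\sum_kh_k\cdot\hat z_k=\Phi(\bm{z})=q(z)<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}(b) and (c)]
By Theorem \ref{thm:general} and Lemma \ref{lem:farkas}, $\EP\geK\EQ$ fails if and only if there exist $u_k\in\Cone\EQ$, $x_k\in\Delta\Omega$ and $w_k\in\R^N$, for $1\leq k\leq N$, that satisfy (\ref{eq:mult}), (\ref{eq:viol}), and $x_k\cdot(u_k-u_l)\geq0$ for all $k$ and $l$. Writing $u_k=\EQ v_k$ with $v_k\geq0$ makes this an existential sentence of polynomial size. So the problem is in $\forall\R$.

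Deciding whether a quadratic form is non-negative on the non-negative orthant is coNP-hard \citep{murty1987}. Part (a) with $d=2$ thus gives coNP-hardness. Deciding whether a homogeneous quartic polynomial $p$ is non-negative on all of $\R^n$ is $\forall\R$-hard, even when $p$ is biquadratic \citep[Theorem 2.3]{blaser2025}. This property holds if and only if $q(z,z')=p(z-z')$ is non-negative on $\R^{2n}_+$. Part (a) with $d=4$ then gives $\forall\R$-hardness, which proves (b).

For fixed $N$, a description of $\Cone\EQ$ by linear inequalities can be computed in polynomial time, since each facet is spanned by at most $N-1$ columns. The sentence above then has $3N^2$ variables and polynomially many inequalities of degree at most two. Existential sentences over the reals with a fixed number of variables and bounded degree can be decided in polynomial time \citep{renegar1992}. This proves (c).
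\end{proof}

\end{document}
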